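\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title[Subharmonic bifurcation: a short proof]{A short proof of subharmonic bifurcation for Stokes waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Computations by Chen and Saffman in 1980 indicated that waves with several unequal crests per period branch off from steep Stokes waves. This was proved by Buffoni, Dancer and Toland for irrotational deep water, and by Kozlov for flows of finite depth with vorticity.

We give a short proof of Kozlov's theorem. The growth of the Morse index follows from a pressure inequality and one explicit test function, without any study of the extreme wave. Subharmonic bifurcation points are separated from the others by Green's formula and the symmetry of the wave. The proof needs no assumption on the limiting crest angle, and it gives at least $cM$ bifurcation points with $M$-fold period for every large prime $M$. The result is Theorem \ref{Tmain}.
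\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A Stokes wave is a symmetric steady periodic gravity wave with one crest per period. Chen $\&$ Saffman \cite{Che} and Saffman \cite{Sa} found numerically that waves of multiple period bifurcate from a branch of Stokes waves as it approaches the wave of greatest height. For irrotational flows of infinite depth this was proved by Buffoni, Dancer $\&$ Toland \cite{BDT1,BDT2}. Their argument rests on the unbounded growth of the Morse index along the branch, which Plotnikov \cite{P} had discovered for solitary waves. In the same setting, Shargorodsky \cite{Sh} later bounded the index from below by the cube root of a logarithm of the inverse distance to stagnation.

Global branches of Stokes waves with vorticity were first constructed by Constantin $\&$ Strauss \cite{CS}. Kozlov $\&$ Lokharu \cite{KL1} obtained branches with a fixed Bernoulli constant and variable period, and showed that they can approach an extreme wave. Kozlov \cite{K1} proved that such a branch carries infinitely many subharmonic bifurcation points, both in a bounded part of the branch and arbitrarily far along it. This is the theorem reproved here. In \cite{K2} he located subharmonic bifurcations near the first bifurcation of Stokes type, under a hypothesis on the second eigenvalue. The discussion of that hypothesis in \cite{K3} again uses the index theorem of \cite{K1}.

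\subsection{The method}

As in \cite{P,BDT2,K1}, bifurcation is detected by a jump of the Morse index, and we use the same bifurcation equation and the same abstract theorem of Kielh\"ofer as \cite{K1}. Two facts have to be established.

The first is that the index becomes large near stagnation. In \cite{K1} this is obtained from convergence to the extreme wave in $C^{2,\alpha}$ away from the crest, the asymptotics of that wave at the crest \cite{KL3}, and the spectral theory of a singular problem in a corner \cite{KL2}. We write the second variation as
$$
\iint \Psi_Y^2|\nabla\phi|^2\,dXdY-\int\phi(X,\xi(X))^2\,dX ,
$$
where $\Psi$ is the stream function and $\xi$ is the free surface. No second derivative of $\Psi$ occurs here, so an upper bound for $\Psi_Y$ is all that is needed. It comes from a pressure inequality of the type proved by Varvaruca \cite[Sect.~3]{V}. Truncations of $r^{-1/2}$, the classical test functions for Hardy's inequality, then make the form negative on many disjoint annuli.

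The second fact is that the index cannot change only at points where the problem with the basic period is itself degenerate. In \cite{K1} this rests on the Floquet theory of Shargorodsky $\&$ Sobolev \cite{ShS}. We show directly that the kernel of the problem with $M$-fold period has dimension bounded independently of $M$. The idea of using reflection symmetry to place Bloch solutions in a null subspace of a form of finite index is due to Friedlander \cite{Fr}; see also Filonov $\&$ Sobolev \cite{FS}. For the multipliers of modulus one that matter here, it reduces to two applications of Green's formula.

The theorem then follows by counting. On a suitable interval the index increases by at least $M$, while each jump is bounded independently of $M$. Besides Kielh\"ofer's theorem we use only standard linear elliptic theory, including unique continuation.

\subsection{Formulation of the problem}

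The fluid occupies the region $\mathcal D=\{(X,Y):0<Y<\xi(X)\}$, where $\xi$ is even and has period $\Lambda$. The stream function is even and $\Lambda$-periodic in $X$, and in dimensionless variables it satisfies
\begin{equation}\label{phys}
\begin{aligned}
&\Delta\Psi+\omega(\Psi)=0 &&\text{in }\mathcal D,\\
&\Psi=1,\quad \tfrac12|\nabla\Psi|^2+Y=R &&\text{for }Y=\xi(X),\\
&\Psi=0 &&\text{for }Y=0 .
\end{aligned}
\end{equation}
The vorticity function $\omega\in C^{1,\gamma}([0,1])$, $0<\gamma<1$, and the Bernoulli constant $R$ are fixed. We consider solutions of class $C^{2,\gamma}$ with $\Psi_Y>0$ in $\overline{\mathcal D}$. In particular $\xi<R$. Put $\wp(p)=\int_0^p\omega$.

\subsection{Partial hodograph transform}

Fix a reference period $\Lambda_0$ and let $\lambda=\Lambda_0/\Lambda$. Take $q=\lambda X$ and $p=\Psi$ as coordinates in $Q=\R\times(0,1)$, and $h(q,p)=Y$ as the unknown. Then $h_p=1/\Psi_Y$, and \eqref{phys} is equivalent to
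\begin{equation}\label{hod}
\begin{aligned}
&\mathcal F(h;\lambda):=\Big(\frac{1+\lambda^2h_q^2}{2h_p^2}+\wp(p)\Big)_p-\lambda^2\Big(\frac{h_q}{h_p}\Big)_q=0 &&\text{in }Q,\\
&\mathcal G(h;\lambda):=\frac{1+\lambda^2h_q^2}{2h_p^2}+h-R=0 &&\text{for }p=1,\\
&h=0 &&\text{for }p=0 .
\end{aligned}
\end{equation}
For an integer $M\ge1$, the subscript $M$ on a H\"older space means that its elements are real, even and $M\Lambda_0$-periodic in $q$.

\subsection{Assumptions}\label{Sass}

Throughout the paper we consider a branch with the following properties.

\smallskip
(A1) The map $t\mapsto(h(t),\lambda(t))\in C^{2,\gamma}_1(\overline Q)\times(0,\infty)$, $t\ge0$, is continuous and consists of solutions of \eqref{hod} with $h_p>0$ in $\overline Q$. Near each point it becomes real analytic after a reparametrization.

\smallskip
(A2) There are a sequence $t_j\to\infty$ and a constant $\mathcal B$ such that
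$$
\xi(0;t_j)\to R,\qquad \lambda(t_j)\le\mathcal B,\qquad |\xi'(X;t_j)|\le\mathcal B .
$$

\smallskip
(A3) The set $\Sigma_1$ of those $t>0$ for which the linearization of \eqref{hod} has a non-trivial kernel in $C^{2,\gamma}_1(\overline Q)$ has no accumulation point in $(0,\infty)$.

\smallskip
These conditions hold in the setting of \cite{K1}. Property (A1) belongs to the construction of the branch in \cite{KL1}. Property (A2) follows from the hypotheses of \cite{K1} that the slope is bounded and that the waves approach stagnation with a finite non-zero limiting period. The further hypothesis made there, that the limiting crest has an angle of $120$ degrees, will not be used. Finally, (A3) is built into the statement of the main theorem of \cite{K1}, where the singular points are listed as a sequence $\tilde t_k\to\infty$ with a reference to \cite{BT}. It is also necessary for that theorem. Indeed, if (A3) fails, then $\Sigma_1=(0,\infty)$ by Proposition \ref{Pdich}, and no bifurcation point can lie outside $\Sigma_1$.

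\section{Bifurcation analysis}\label{Sbif}

This section sets up the bifurcation equation of \cite{K1} and records its standard properties.

\subsection{The bifurcation equation}

At a point $(h,\lambda)$ of the branch, the derivatives of $\mathcal F$ and $\mathcal G$ with respect to $h$ are $w\mapsto Aw$ and $w\mapsto w-Nw$. Here
$$
Aw=-\operatorname{div}(\mathbf A\nabla w),\qquad Nw=(\mathbf A\nabla w)_2\big|_{p=1},\qquad
\mathbf A=\begin{pmatrix}\lambda^2/h_p&-\lambda^2h_q/h_p^2\\ -\lambda^2h_q/h_p^2&(1+\lambda^2h_q^2)/h_p^3\end{pmatrix}.
$$
The matrix $\mathbf A$ is of class $C^{1,\gamma}$, and it is positive definite because
\begin{equation}\label{square}
\mathbf A\nabla w\cdot\nabla w=\frac{w_p^2}{h_p^3}+\frac{\lambda^2}{h_p}\Big(w_q-\frac{h_q}{h_p}w_p\Big)^2 .
\end{equation}
The operator $A$ has no term of order zero. By the maximum principle and Schauder theory \cite[Ch.~6]{GT}, the equation $Aw=f$ is therefore uniquely solvable in $C_M^{2,\gamma}(\overline Q)$ when $w=0$ for $p=0$ and either $w$ or $Nw$ is prescribed for $p=1$, with data in the corresponding H\"older spaces.

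By the implicit function theorem, for small $g\in C^{2,\gamma}_M(\R)$ the problem
$$
\mathcal F(h(t)+w;\lambda(t))=0,\qquad w|_{p=1}=g,\qquad w|_{p=0}=0
$$
has a unique small solution $w(g;t)\in C^{2,\gamma}_M(\overline Q)$, locally uniformly in $t$. The solutions of \eqref{hod} in this space that are close to $h(t)$ thus correspond to the small solutions of
\begin{equation}\label{bif}
\mathcal S_M(g;t):=\mathcal G\big(h(t)+w(g;t);\lambda(t)\big)=0 .
\end{equation}
The map $\mathcal S_M$ takes values in $C^{1,\gamma}_M(\R)$ and vanishes for $g=0$. Both $\mathcal S_M$ and $D_g\mathcal S_M$ are continuous in $(g,t)$. We call $\widehat t$ a \emph{bifurcation point} of \eqref{bif} if $(0,\widehat t\,)$ is a limit of solutions $(g,t)$ with $g\ne0$.

The equation is variational (see \cite{CSS}). Let
$$
f(h)=\int_0^{M\Lambda_0}\!\!\int_0^1\Big(\frac{1+\lambda^2h_q^2}{2h_p^2}-h+R-\wp(p)+\wp(1)\Big)h_p\,dpdq .
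$$
If $v$ vanishes for $p=0$, integration by parts gives $df(h)v=\iint\mathcal Fv\,dpdq-\int_{p=1}\mathcal Gv\,dq$. Hence $-\mathcal S_M(\cdot\,;t)$ is the gradient of $g\mapsto f(h(t)+w(g;t))$ with respect to the inner product of $L^2(0,M\Lambda_0)$.

\subsection{The spectral problem}

The derivative of $-\mathcal S_M$ at $g=0$ is
$$
S_M(t)g=Nw_g-g,\qquad\text{where}\quad Aw_g=0,\quad w_g|_{p=1}=g,\quad w_g|_{p=0}=0 .
$$
By the solvability statements above, $S_M(t)+I$ is an isomorphism from $C^{2,\gamma}_M(\R)$ onto $C^{1,\gamma}_M(\R)$. So $S_M(t)$ is Fredholm of index zero, and it is a closed operator in $C^{1,\gamma}_M(\R)$ with compact resolvent. It is symmetric, since $(S_M(t)g,g')_{L^2}=\mathbf a_M(w_g,w_{g'})$, where
$$
\mathbf a_M(u,v)=\int_0^{M\Lambda_0}\!\!\int_0^1\mathbf A\nabla u\cdot\nabla\overline v\,dpdq-\int_0^{M\Lambda_0}u\overline v\big|_{p=1}\,dq .
$$
Its eigenvalues $\mu$ are those of the Steklov problem $Aw=0$, $Nw=(1+\mu)w$, $w|_{p=0}=0$. They are given by the min--max principle for the quotient $\mathbf a_M(w,w)/\int_0^{M\Lambda_0}w(q,1)^2dq$ on the space $H_M$ of real, even, $M\Lambda_0$-periodic functions of class $H^1_{\rm loc}(\overline Q)$ that vanish for $p=0$. Consequently each eigenvalue is continuous in $t$. Moreover the number $n_M(t)$ of negative eigenvalues, counted with multiplicity, is
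\begin{equation}\label{index}
n_M(t)=\max\{\dim V:\ V\subset H_M,\ \ \mathbf a_M(w,w)<0\text{ for }w\in V\setminus\{0\}\}.
\end{equation}
Let $\Sigma_M=\{t>0:\ker S_M(t)\ne\{0\}\}$. For $M=1$ this is the set in (A3).

\begin{proposition}\label{Pdich}
Either $\Sigma_M=(0,\infty)$, or $\Sigma_M$ has no accumulation point in $(0,\infty)$.
\end{proposition}

\begin{proof}
In a local analytic parameter, $S_M$ is an analytic family of Fredholm operators of index zero. Its singular points are locally the zeros of an analytic function, namely the determinant of the Lyapunov--Schmidt reduction. The set of accumulation points of the closed set $\Sigma_M$ is therefore open as well as closed in $(0,\infty)$.
\end{proof}

\section{On negative eigenvalues near stagnation}

\begin{theorem}\label{Tindex}
There are integers $\nu_j\to\infty$ such that $n_M(t_j)\ge\nu_jM/2$ for all $j$ and $M$.
\end{theorem}

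We first bound the velocity and then construct the test functions.

\subsection{An estimate for the velocity}

Put $k=1+\max|\omega|$.

\begin{proposition}\label{Pvel}
Every solution of \eqref{phys} with $\Psi_Y>0$ satisfies
\begin{equation}\label{vel}
\Psi_Y^2\le 3(R-Y)\qquad\text{at all points of $\overline{\mathcal D}$ where }\ 50k^2(R-Y)\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $G(p)=\wp(p)+kp$, so that $0\le G'\le2k$, and put
$$
P=\tfrac12|\nabla\Psi|^2+Y+G(\Psi).
$$
By interior regularity $\Psi\in C^3(\mathcal D)$, and the equation gives $\Delta P=|D^2\Psi|^2-\omega G'$, where $|\cdot|$ is the Hilbert--Schmidt norm. At a critical point of $P$ we have $D^2\Psi\,\nabla\Psi=-(0,1)-G'\nabla\Psi$. Multiplying by $\nabla\Psi$ and using $\Psi_Y>0$, we get $|D^2\Psi|>G'$. At such a point, therefore,
$$
\Delta P>G'(G'-\omega)=kG'\ge0 ,
$$
so $P$ has no interior maximum. On the bottom $\Psi_X=0$ and $\Psi_{YY}=-\omega(0)$, whence $P_Y=1+k\Psi_Y>0$. Thus the periodic function $P$ attains its maximum on the free surface, where it equals $R+G(1)$. This gives
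$$
|\nabla\Psi|^2\le2(R-Y)+4k(1-\Psi)\qquad\text{in }\overline{\mathcal D}.
$$

Now take a point with $R-Y=d$, and let $m$ be the maximum of $\Psi_Y$ on the vertical segment from this point to the surface. On that segment $R-Y\le d$ and $1-\Psi\le md$. Hence
$$
m^2\le2d+4kmd\le2d+\tfrac15m^2+20k^2d^2 .
$$
So $m^2\le\frac52d+25k^2d^2$, which is at most $3d$ if $50k^2d\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{Tindex}}

Fix $t=t_j$ and write $w(q,p)=\phi(q/\lambda,h(q,p))$. By \eqref{square}, $\mathbf A\nabla w\cdot\nabla w=\Psi_Y|\nabla\phi|^2$, while $dq\,dp=\lambda\Psi_Y\,dXdY$. Therefore $\mathbf a_M(w,w)=\lambda E(\phi)$, where
$$
E(\phi)=\iint_{\mathcal D}\Psi_Y^2|\nabla\phi|^2\,dXdY-\int\phi(X,\xi(X))^2\,dX
$$
and $X$ runs over an interval of length $M\Lambda$, which we centre at $X=0$.

Put
$$
\varepsilon=R-\xi(0),\qquad r_0=\min\Big\{R,\ \frac{\Lambda_0}{2\mathcal B},\ \frac1{50k^2}\Big\},\qquad r=\sqrt{X^2+(R-Y)^2},
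$$
and let $\rho(X)$ be the value of $r$ at the surface point $(X,\xi(X))$. Take $\phi=\varphi(r)$, where $\varphi$ is Lipschitz and vanishes outside $(2\varepsilon,r_0)$. Then $\phi$ is even in $X$, and it vanishes on the bottom and for $|X|\ge\Lambda/2$. Moreover \eqref{vel} holds on its support. On a vertical line $(R-Y)\,dY=-r\,dr$, so that
$$
\int_0^{\xi(X)}\Psi_Y^2|\nabla\phi|^2\,dY-\varphi(\rho(X))^2\le\int_{\rho(X)}^\infty\big(3r\varphi'^2+2\varphi\varphi'\big)\,dr .
$$
Integrating in $X$, we obtain
\begin{equation}\label{oneD}
E(\phi)\le\int_0^\infty\ell(r)\big(3r\varphi'^2+2\varphi\varphi'\big)\,dr,\qquad \ell(r)=\operatorname{meas}\{X:\rho(X)<r\}.
\end{equation}
Since $|X|\le\rho(X)\le\varepsilon+(1+\mathcal B)|X|$, we have
\begin{equation}\label{ell}
\frac1{1+\mathcal B}\le\frac{\ell(r)}r\le2\qquad\text{for }2\varepsilon\le r\le r_0 .
\end{equation}

Now let $\varphi(r)=r^{-1/2}\chi(s)$ with $s=\log r$. The right-hand side of \eqref{oneD} becomes
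$$
\int\frac{\ell(r)}r\Big(3\chi'^2-\chi\chi'-\frac14\chi^2\Big)\,ds .
$$
Choose $\chi$ to rise linearly from $0$ to $1$ on an interval of length $1$, to equal $1$ on an interval of length $\sigma=65(1+\mathcal B)$, and to fall linearly to $0$ on an interval of length $1$. On the two ramps the bracket is at most $4$, and between them it equals $-1/4$. By \eqref{ell},
$$
E(\phi)\le16-\frac{65}4<0 ,
$$
wherever the support of $\chi$ is placed in $[\log2\varepsilon,\log r_0]$. This interval has room for
$$
\nu_j=\max\Big\{0,\Big\lfloor\frac1{\sigma+2}\log\frac{r_0}{2\varepsilon}\Big\rfloor\Big\}
$$
non-overlapping supports, and $\nu_j\to\infty$ by (A2).

For each of these $\nu_j$ functions $\phi$ and each $m=0,\dots,\lfloor M/2\rfloor$, form the sum of $\phi(X-i\Lambda,Y)$ over all integers $i\equiv\pm m\pmod M$. We obtain at least $\nu_jM/2$ even $M\Lambda$-periodic functions. Their supports do not overlap, and $E$ is negative on each of them. So $E$ is negative definite on their span, and \eqref{index} completes the proof. \qed

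\begin{remark}
The slope bound was used only for the lower estimate in \eqref{ell}. It can be omitted if $\xi$ decreases on $(0,\Lambda/2)$, as it does for Stokes waves. To see this, let $2\varepsilon\le r\le r_0$ and $\rho(X_r)=r$, $X_r>0$, so that $\ell(r)=2X_r$. If $X_r\ge r/2$, then $\ell(r)\ge r$. Otherwise $R-\xi(X_r)\ge\sqrt3\,r/2$. By Bernoulli's condition, $|\nabla\Psi|\ge\sqrt r$ on a part of the surface over $(-X_r,X_r)$ of length at least $(\sqrt3-1)r$. Integrate $\Delta\Psi=-\omega(\Psi)$ over the fluid with $|X|<X_r$ and $Y>\xi(X_r)$, and use \eqref{vel} on its base. This gives
$$
(\sqrt3-1)r^{3/2}\le\ell(r)\big(\sqrt{3r}+kr\big)\le2\ell(r)\sqrt r .
$$
Thus $\ell(r)\ge r/3$ in both cases.
\end{remark}

\section{Subharmonic bifurcations}

\subsection{Upper bounds for the index and the kernel of $S_M(t)$}

We use the unique continuation property in the following form \cite[Theorem 17.2.6]{H}. Let $\mathbf A$ be real, symmetric, positive definite and of class $C^1$ in a connected open set. If a $C^2$ solution of $\operatorname{div}(\mathbf A\nabla u)=0$ vanishes on a non-empty open subset, then it vanishes identically.

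\begin{proposition}\label{Pupper}
For every $T>0$ there is an integer $K=K(T)\ge1$ such that
$$
n_M(t)\le KM\qquad\text{and}\qquad\dim\ker S_M(t)\le K
$$
for all $t\in[0,T]$ and all $M\ge1$.
\end{proposition}

\begin{proof}
Let $\Omega=(0,\Lambda_0)\times(0,1)$. Let $\mathcal H$ be the space of complex functions in $H^1(\Omega)$ that vanish for $p=0$, with no condition on the lateral sides, normed by $\|\nabla u\|_{L^2}$. There is $c>0$ with $\mathbf A\ge cI$ for $t\le T$. The trace operator $u\mapsto u|_{p=1}$ from $\mathcal H$ to $L^2$ is compact, so its norm is at most $\sqrt{c/2}$ on a subspace $\mathcal H'$ of some finite codimension $K\ge1$. Hence
\begin{equation}\label{pos}
\mathbf a_1(u,u)>0\qquad\text{for }u\in\mathcal H'\setminus\{0\},\quad t\le T .
\end{equation}
The form $\mathbf a_M$ is a sum of $M$ translates of $\mathbf a_1$. It is therefore non-negative on a subspace of codimension at most $KM$ in the complexification of $H_M$, and the first inequality follows from \eqref{index}.

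By a \emph{Bloch solution with multiplier} $z$, $|z|=1$, we mean a complex function $u\in C^{2,\gamma}(\overline Q)$ such that
$$
Au=0,\qquad Nu=u|_{p=1},\qquad u|_{p=0}=0,\qquad u(q+\Lambda_0,p)=zu(q,p).
$$
Let $W$ be the linear span of all Bloch solutions whose multipliers satisfy $\operatorname{Im}z\ge0$. We claim that
\begin{equation}\label{null}
\mathbf a_1(u,v)=0\qquad\text{for all }u,v\in W .
\end{equation}
Let $u$ and $v$ have multipliers $z$ and $\zeta$, and put
$$
\alpha=\lambda^2\int_0^1\frac{u_q\overline v}{h_p}\Big|_{q=0}dp,\qquad \beta=\lambda^2\int_0^1\frac{u\,\overline{v_q}}{h_p}\Big|_{q=0}dp .
$$
Since $h$ is even and periodic, $h_q=0$ for $q=0$ and $q=\Lambda_0$. Green's formula in $\Omega$, applied first to $u$ and then to $v$, gives
$$
\mathbf a_1(u,v)=(z\overline\zeta-1)\alpha=(z\overline\zeta-1)\beta .
$$
The function $v(-q,p)$ is a Bloch solution with multiplier $\overline\zeta$. Substituting it for $v$ preserves $\alpha$ and changes the sign of $\beta$, so that
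$$
(z\zeta-1)(\alpha+\beta)=0 .
$$
If $z=\zeta$, the first identity gives $\mathbf a_1(u,v)=0$. If $z\ne\zeta$ and both lie on the closed upper half-circle, then $z\overline\zeta\ne1$ and $z\zeta\ne1$. Hence $\alpha=\beta=-\alpha$, and again $\mathbf a_1(u,v)=0$. This proves \eqref{null}.

If $u\in W$ and $u|_\Omega\in\mathcal H'$, then $u=0$ in $\Omega$ by \eqref{pos} and \eqref{null}, and so $u\equiv0$ by unique continuation. Thus $\dim W\le K$.

Finally, let $g$ belong to the complexified kernel of $S_M(t)$ and let $u=w_g$. Then
$$
u=\sum_{z^M=1}u_z,\qquad u_z(q,p)=\frac1M\sum_{m=0}^{M-1}z^{-m}u(q+m\Lambda_0,p),
$$
and $u_z$ is a Bloch solution with multiplier $z$. Since $u$ is even, $u_{\overline z}(q,p)=u_z(-q,p)$. The linear map $g\mapsto\sum_{\operatorname{Im}z\ge0}u_z\in W$ is therefore injective, which proves the second inequality.
\end{proof}

\subsection{Singular points of $S_M(t)$}

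\begin{corollary}\label{Cdisc}
There is an integer $L\ge1$ such that $\Sigma_M$ has no accumulation point in $(0,\infty)$ whenever $M$ is coprime to $L$.
\end{corollary}

\begin{proof}
By (A3) we can fix $t_*>0$ outside $\Sigma_1$. By Proposition \ref{Pupper} we can choose $L$ for which $\dim\ker S_L(t_*)$ is maximal. The space $\ker S_{LM}(t_*)$ contains both $\ker S_L(t_*)$ and $\ker S_M(t_*)$, and by maximality it equals the former. So every element of $\ker S_M(t_*)$ has the periods $M\Lambda_0$ and $L\Lambda_0$. If $M$ is coprime to $L$, such an element has period $\Lambda_0$ and lies in $\ker S_1(t_*)=\{0\}$. Thus $t_*\notin\Sigma_M$, and Proposition \ref{Pdich} applies.
\end{proof}

\section{Main theorem}

\subsection{Bifurcation theorem for potential operators}

The following result is due to Kielh\"ofer \cite{Ki2}; see \cite[Theorem II.7.3]{Ki1}.

\begin{theorem}\label{TK}
Let $\mathcal X\subset\mathcal Z$ be continuously embedded real Banach spaces, and let $\mathcal Z$ carry a continuous inner product. Let $F$ map a neighbourhood of $(0,t_*)$ in $\mathcal X\times\R$ into $\mathcal Z$. Suppose that:

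{\rm(a)} $F$ and $D_xF$ are continuous, $F(0,t)=0$, and each $F(\cdot,t)$ is a gradient with respect to the inner product;

{\rm(b)} $D_xF(0,t)$ is Fredholm of index zero, is closed as an operator in $\mathcal Z$ with domain $\mathcal X$, and is invertible for $t\ne t_*$;

{\rm(c)} zero is an isolated eigenvalue of $D_xF(0,t_*)$ with non-zero crossing number. That is, among the eigenvalues of $D_xF(0,t)$ which tend to zero as $t\to t_*$, the number of negative ones, counted with multiplicity, is different on the two sides of $t_*$.

Then $(0,t_*)$ is a limit of solutions $(x,t)$ of $F(x,t)=0$ with $x\ne0$.
\end{theorem}

\subsection{Main result}

Statements (i) and (ii) below form the main theorem of \cite{K1}.

\begin{theorem}\label{Tmain}
Assume {\rm(A1)--(A3)}. For every $T_1>0$ there exist $T_2>T_1$ and $c>0$ such that, for every sufficiently large prime $M$, the equation $\mathcal S_M(g;t)=0$ has at least $cM$ bifurcation points in $(T_1,T_2)\setminus\Sigma_1$. Near these points its solutions $g\ne0$ are not $\Lambda_0$-periodic. In particular:

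{\rm(i)} There are primes $M_j\to\infty$ and pairwise different positive numbers $\widehat t_j\notin\Sigma_1$, with $\widehat t_j\to\infty$, such that $\widehat t_j$ is a bifurcation point of $\mathcal S_{M_j}(g;t)=0$.

{\rm(ii)} There are primes $M_j\to\infty$ and a bounded sequence of pairwise different positive numbers $\widehat t_j\notin\Sigma_1$ such that $\widehat t_j$ is a bifurcation point of $\mathcal S_{M_j}(g;t)=0$.
\end{theorem}

\subsection{Proof}

By Proposition \ref{Pupper}, $n_M(T_1)\le K(T_1)M$. By Theorem \ref{Tindex} we can choose $T_2=t_j>T_1$ with $\nu_j\ge2K(T_1)+2$. Then
\begin{equation}\label{growth}
n_M(T_2)-n_M(T_1)\ge M\qquad\text{for all }M .
\end{equation}

Put $K=K(T_2)$, and let $M$ be a prime that does not divide $L$. By Corollary \ref{Cdisc} the set $\Sigma_M\cap[T_1,T_2]$ is finite. The eigenvalues are continuous in $t$, so $n_M$ is locally constant outside this set. At any $t_*\in[T_1,T_2]$ at most $K$ eigenvalues vanish, by Proposition \ref{Pupper}, and hence
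$$
n_M(t_*)\le n_M(t)\le n_M(t_*)+K\qquad\text{for $t$ near $t_*$}.
$$
Let $J$ be the number of points of $(T_1,T_2)$ at which the two one-sided limits of $n_M$ differ. Each of these points increases $n_M$ by at most $K$. The left endpoint adds at most $K$, and the right endpoint adds nothing. So \eqref{growth} gives
$$
M\le K(J+1).
$$

At each of the $J$ points, Theorem \ref{TK} applies to $F=-\mathcal S_M$ with $\mathcal X=C^{2,\gamma}_M(\R)$ and $\mathcal Z=C^{1,\gamma}_M(\R)$. Indeed, (a) and (b) follow from Sect.~\ref{Sbif} and Corollary \ref{Cdisc}, and (c) holds because the spectrum is discrete and $n_M$ jumps. Thus they are all bifurcation points. The number of them that belong to $\Sigma_1$ is at most $\#(\Sigma_1\cap[T_1,T_2])$, which is finite by (A3) and independent of $M$. For large $M$, at least $M/(2K)$ of them therefore lie outside $\Sigma_1$.

Let $\widehat t$ be such a point. Then $S_1(\widehat t\,)$ is invertible, and $\mathcal S_M=\mathcal S_1$ on small $\Lambda_0$-periodic functions. By the implicit function theorem, the only $\Lambda_0$-periodic solutions near $(0,\widehat t\,)$ have $g=0$. This proves the first part of the theorem.

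For (i), apply it successively with $T_1=1+\widehat t_{j-1}$, starting from $\widehat t_0=0$, and take a large prime $M_j>j$ at each step. For (ii), fix $T_1=1$ and choose large primes $M_j$ with $cM_j\ge j$. The equation with $M=M_j$ has at least $j$ bifurcation points in $(T_1,T_2)\setminus\Sigma_1$, so one of them differs from $\widehat t_1,\dots,\widehat t_{j-1}$. \qed

\end{document}
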